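\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gd}{\mathfrak d}
\newcommand{\gr}{\mathfrak r}
\newcommand{\gu}{\mathfrak u}
\newcommand{\cA}{\mathcal A}
\newcommand{\such}{\, : \,}
\newcommand{\rest}{\restriction}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rge}{range}
\DeclareMathOperator{\Lim}{Lim}

\newenvironment{myrules}
{\begin{list}{}{\setlength{\leftmargin}{1.1cm}
 \setlength{\labelwidth}{0.9cm}\setlength{\labelsep}{0.2cm}
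 \setlength{\parsep}{0.5ex}\setlength{\itemsep}{0.3ex}}}
{\end{list}}

\begin{document}
\title{Lower bounds for the $\kappa$-reaping number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be a regular uncountable cardinal. We show in ZFC that
$\gd_\kappa \leq \gr_\kappa$, which answers a question of Raghavan and Shelah.
For successor cardinals $\kappa$ we deduce that
$\gd_\kappa(\neq^*) = \gd_\kappa$, which answers a question of Matet and
Shelah, and we show that $2^{<\kappa} \leq \kappa^+$ implies
$\gr_\kappa = 2^\kappa$. In particular, if $2^{\aleph_0} \leq \aleph_2$, then no
uniform ultrafilter over $\aleph_1$ is generated by fewer than $2^{\aleph_1}$
sets.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Some cardinal characteristics that are independent at $\omega$ become
comparable at uncountable cardinals. Our subject is the reaping number
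$\gr_\kappa$ and the ultrafilter number $\gu_\kappa$. At $\omega$, both can lie
below the dominating number \cite{BlSh}. Raghavan and Shelah \cite{RS19}
used the revised GCH theorem to prove $\gd_\kappa \leq \gr_\kappa$ for regular
$\kappa > \beth_\omega$. They asked whether
$\gd_{\aleph_1} \leq \gr_{\aleph_1}$, or at least
$\gd_{\aleph_1} \leq \gu_{\aleph_1}$, is provable. We show: For every regular
uncountable $\kappa$, fewer than $\gd_\kappa$ sets of size $\kappa$ can be split
into $\kappa$ pieces by a single partition (Theorem~\ref{main}). So
$\gd_\kappa \leq \gr_\kappa$ holds without further hypotheses. The theorem is
dual to Shelah's result \cite{Sh861} that there are $\mathfrak b_\kappa$
partitions such that each set of size $\kappa$ is split into $\kappa$ pieces by
one of them.

There are two applications to successor cardinals. The first concerns Kunen's
problem whether $\gu_{\aleph_1} < 2^{\aleph_1}$ is consistent (see
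\cite{RS20}). The inequality $\gu_\kappa < 2^\kappa$ is known to be consistent,
relative to large cardinals, for a supercompact $\kappa$ (see \cite{BFFM}) and
for $\kappa = \aleph_{\omega+1}$ \cite{RS20}. We prove in Theorem~\ref{power}
that for every successor cardinal $\kappa$
\[
2^\kappa = \max\bigl\{\gr_\kappa,\ \cf([2^{<\kappa}]^{\leq\kappa},\subseteq)\bigr\}.
\]
Hence $\gu_{\aleph_1} = 2^{\aleph_1}$ if $2^{\aleph_0} \leq \aleph_2$, and also
if $2^{\aleph_0} < \min\{2^{\aleph_1}, \aleph_{\omega_1}\}$. We do not solve
Kunen's problem for the remaining values of the continuum. The second
application is the equality $\gd_\kappa(\neq^*) = \gd_\kappa$ for all successor
cardinals (Theorem~\ref{evd}). Matet and Shelah \cite[Theorem 4.6]{MtSh} proved
it under $\kappa^{<\kappa} = \kappa$ and asked whether it can fail otherwise;
the question is repeated in \cite{vdV}.

We borrow the form of the labels by which Mildenberger and Shelah \cite{MS}
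show that a version of $\kappa$-Miller forcing collapses $2^\kappa$ to $\omega$.
They attach to each splitting node a finite sequence of ordinals, read off from
a tree of height $\omega$ in $[\kappa]^\kappa$. Such a label can be made
arbitrarily long and can be made to contain any prescribed ordinal, but it never
becomes infinite. A fact about subsets of $\kappa$ is then transferred to trees
by using it at each splitting node separately. We attach labels with the same
properties to the points of $\kappa$, and consider the fibres of a map
$\pi \colon \kappa \to \kappa$. The new
step is to label the fibres as well, and to compare the label of a point with
the label of its fibre.

Throughout, $\kappa$ is regular and uncountable. We write $[\kappa]^\kappa$ for
the set of subsets of $\kappa$ of size $\kappa$, and ${}^{\lambda>}\nu$ for the
set of sequences of length less than $\lambda$ with values in $\nu$. The length
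of a sequence $t$ is $\lg(t)$, and $\trianglelefteq$ denotes end extension.

\begin{definition}\label{1.1}
\leavevmode
\begin{myrules}
\item[(1)] For $f,g \in {}^\kappa\kappa$ we write $g \leq^* f$ if
$|\{\alpha \such g(\alpha) > f(\alpha)\}| < \kappa$. The \emph{dominating
number} $\gd_\kappa$ is the least size of a $\leq^*$-cofinal subset of
${}^\kappa\kappa$.
\item[(2)] A set $X \subseteq \kappa$ \emph{splits} $A \in [\kappa]^\kappa$ if
$|A \cap X| = |A \setminus X| = \kappa$. The \emph{reaping number} $\gr_\kappa$
is the least size of a family $\cA \subseteq [\kappa]^\kappa$ such that no
single set splits all members of $\cA$.
\item[(3)] The \emph{ultrafilter number} $\gu_\kappa$ is the least size of a
base of a uniform ultrafilter over $\kappa$.
\item[(4)] $\gd_\kappa(\neq^*)$ is the least size of a set
$F \subseteq {}^\kappa\kappa$ such that for every $g \in {}^\kappa\kappa$ there
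is $f \in F$ with $|\{\alpha \such f(\alpha) = g(\alpha)\}| < \kappa$.
\item[(5)] A set is \emph{small} if its cardinality is less than $\gd_\kappa$.
\end{myrules}
\end{definition}

No set splits all members of an ultrafilter base, so
$\gr_\kappa \leq \gu_\kappa \leq 2^\kappa$. Since $\kappa < \gd_\kappa$, the
product of a small set with $\kappa$ is small. Beyond such basic facts, the
proofs use no results from the literature.

\section{Results about labels}\label{S2}

We adopt the convention that every club of $\kappa$ contains $0$.

\begin{definition}
For a club $E \subseteq \kappa$ and $\alpha < \kappa$ we let
$\pi_E(\alpha) = \max(E \cap (\alpha+1))$.
\end{definition}

The following is immediate from the definition.

\begin{observation}\label{obs}
Let $E' \subseteq E$ be clubs.
\begin{myrules}
\item[(a)] The fibres of $\pi_E$ are bounded intervals. Hence
$|\pi_E[A]| = \kappa$ for every $A \in [\kappa]^\kappa$.
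\item[(b)] If $E \cap (\beta,\gamma] = \emptyset$, then $\pi_E$ is constant on
$[\beta,\gamma]$.
\item[(c)] $\pi_{E'}(\alpha) \leq \pi_E(\alpha)$, with equality iff
$\pi_E(\alpha) \in E'$.
\end{myrules}
\end{observation}

Smallness is used only through the next lemma, which is standard.

\begin{lemma}\label{gaps}
Let $C \subseteq \kappa$ be a club.
\begin{myrules}
\item[(1)] If $F \subseteq {}^\kappa\kappa$ is small, then there is a club
$E \subseteq C$ such that for each $f \in F$ there are $\kappa$ many $\beta$ with
$E \cap (\beta, f(\beta)] = \emptyset$.
\item[(2)] If $\cA \subseteq [\kappa]^\kappa$ is small, then there is a club
$E \subseteq C$ such that $|A \setminus E| = \kappa$ for each $A \in \cA$.
\end{myrules}
\end{lemma}

\begin{proof}
(1) We take $g$ such that $g \not\leq^* f$ for all $f \in F$, and let
$E = \{\delta \in C \such g[\delta] \subseteq \delta\}$. If
$g(\beta) > f(\beta)$, then every $\delta \in E$ above $\beta$ satisfies
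$\delta > g(\beta) > f(\beta)$.

(2) We apply (1) to the functions $f_A(\beta) = \min(A \setminus (\beta+1))$,
$A \in \cA$. If $E \cap (\beta, f_A(\beta)] = \emptyset$, then $f_A(\beta)$ is an
element of $A \setminus E$ above $\beta$.
\end{proof}

Now we construct the labels. They are finite because $\pi_E(\alpha)$ can drop
only finitely often as $E$ shrinks. This observation comes from Shelah's club
guessing arguments; compare \cite{CS,Sh861,RS19}.

\begin{lemma}\label{labels}
Suppose that $\cA \subseteq [\kappa]^\kappa$ is small. Then there is
$\varrho \colon \kappa \to {}^{\omega>}\kappa$ such that for every $A \in \cA$
the following hold.
\begin{myrules}
\item[(a)] For every $i < \kappa$ there are $\kappa$ many $\alpha \in A$ with
$i \in \rge(\varrho(\alpha))$.
\item[(b)] For every $n < \omega$ there are $\kappa$ many $\alpha \in A$ with
$\lg(\varrho(\alpha)) > n$.
\end{myrules}
\end{lemma}

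\begin{proof}
By recursion on $i < \kappa$ we choose clubs $E_i$. Once $E_{j+1}$ is chosen,
we let
\[
X_j = \{\alpha < \kappa \such \pi_{E_{j+1}}(\alpha) < \pi_{E_j}(\alpha)\}.
\]
For $A \in \cA$ and finite $u \subseteq \kappa$ we write
$A_u = A \cap \bigcap_{j \in u} X_j$, so $A_\emptyset = A$. The demands at stage
$i$ are:
\begin{myrules}
\item[$(\ast)_1$] $E_i \subseteq E_j$ for $j < i$.
\item[$(\ast)_2$] $|A_u| = \kappa$ for every $A \in \cA$ and every finite
$u \subseteq i$.
\end{myrules}
We start with $E_0 = \kappa$. At a limit $i < \kappa$ we let
$E_i = \bigcap_{j<i} E_j$. This is a club, and $(\ast)_2$ is inherited from the
earlier stages.

Suppose that $E_i$ is given. By $(\ast)_2$ and Observation~\ref{obs}(a),
\[
\{\pi_{E_i}[A_u] \such A \in \cA,\ u \subseteq i \text{ finite}\}
\]
is a small subfamily of $[\kappa]^\kappa$. Lemma~\ref{gaps}(2) gives a club
$E_{i+1} \subseteq E_i$ such that each member of this family has $\kappa$ many
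points outside $E_{i+1}$. So there are $\kappa$ many $\alpha \in A_u$ with
$\pi_{E_i}(\alpha) \notin E_{i+1}$. By Observation~\ref{obs}(c) they belong to
$X_i$. Hence $(\ast)_2$ holds at $i+1$, and the recursion is complete.

For fixed $\alpha$, the sequence $\la \pi_{E_i}(\alpha) \such i < \kappa \ra$
is a non-increasing sequence of ordinals, and it drops from $i$ to $i+1$
whenever $\alpha \in X_i$. Therefore $\{i < \kappa \such \alpha \in X_i\}$ is
finite. We let $\varrho(\alpha)$ be its increasing enumeration. Now (a) is
$(\ast)_2$ for $u = \{i\}$, and (b) is $(\ast)_2$ for $u = \{0,\dots,n\}$.
\end{proof}

The sets $a_t = \{\alpha \such t \trianglelefteq \varrho(\alpha)\}$, for
$t \in {}^{\omega>}\kappa$, form a tree of height $\omega$ in which every
infinite branch has empty intersection. This is our substitute for the labelled
tree of \cite[Lemma 2.5]{MS}. Clauses (a) and (b) correspond to
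\cite[Lemma 3.10(e)]{MS} and to the density of the sets $D_n$ of
\cite[Definition 3.9]{MS}.

\section{Transfer to splitting}\label{S3}

In this section we turn the labels from Lemma~\ref{labels} into a partition.

\begin{definition}
Let $\theta < \kappa$ be an infinite cardinal. For
$\pi \colon \kappa \to \kappa$ and $\ell, \ell' \colon \kappa \to \theta$ we let
\[
X(\pi,\ell,\ell') = \{\alpha < \kappa \such \ell(\alpha) < \ell'(\pi(\alpha))\}.
\]
\end{definition}

\begin{observation}\label{compare}
Let $\theta,\pi,\ell,\ell'$ be as above and let $A \in [\kappa]^\kappa$. Suppose
that for $\kappa$ many $\eta$ the set $\ell[A \cap \pi^{-1}\{\eta\}]$ is
unbounded in $\theta$ and has an element below $\ell'(\eta)$. Then
$X(\pi,\ell,\ell')$ splits $A$.
\end{observation}

\begin{proof}
For each such $\eta$, the set $A \cap \pi^{-1}\{\eta\}$ has a point inside and a
point outside $X(\pi,\ell,\ell')$. Distinct fibres are disjoint.
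\end{proof}

\begin{lemma}\label{two}
Suppose that $\cA \subseteq [\kappa]^\kappa$ is small. Then there is a set that
splits every member of $\cA$.
\end{lemma}

\begin{proof}
We choose $\ell$, $\pi$ and $\ell'$ in this order, with $\theta = \omega$.
\begin{myrules}
\item[$(\oplus)_1$] We take $\varrho$ for $\cA$ as in Lemma~\ref{labels} and let
$\ell(\alpha) = \lg(\varrho(\alpha))$. Since $\kappa$ is regular and
uncountable, for each $A \in \cA$ there is $n_A < \omega$ such that $\ell$ takes
the value $n_A$ at $\kappa$ many points of $A$.

\item[$(\oplus)_2$] For $A \in \cA$ and $\beta < \kappa$ we choose
$f_A(\beta) < \kappa$ such that
\[
\ell[A \cap (\beta, f_A(\beta)]] \text{ contains } n_A
\text{ and is unbounded in } \omega.
\]
The required points of $A$ above $\beta$ exist by $(\oplus)_1$ and
Lemma~\ref{labels}(b). Countably many of them suffice, so they are bounded in
$\kappa$.

\item[$(\oplus)_3$] We take a club $E$ for $\{f_A \such A \in \cA\}$ as in
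Lemma~\ref{gaps}(1), and let $\pi = \pi_E$ and
\[
A' = \{\pi(\beta) \such \beta < \kappa,\ E \cap (\beta, f_A(\beta)] = \emptyset\}.
\]
By Observation~\ref{obs}(a), $|A'| = \kappa$. By Observation~\ref{obs}(b) and
$(\oplus)_2$, for every $\eta \in A'$ the set $\ell[A \cap \pi^{-1}\{\eta\}]$
contains $n_A$ and is unbounded in $\omega$.

\item[$(\oplus)_4$] We apply Lemma~\ref{labels} once more, to the small family
$\{A' \such A \in \cA\}$, and get $\varrho'$. We let
$\ell'(\eta) = \lg(\varrho'(\eta))$. For each $A \in \cA$ there are $\kappa$ many
$\eta \in A'$ with $\ell'(\eta) > n_A$.
\end{myrules}
By $(\oplus)_3$, $(\oplus)_4$ and Observation~\ref{compare}, the set
$X(\pi,\ell,\ell')$ splits every $A \in \cA$.
\end{proof}

\begin{lemma}\label{omega}
Suppose that $\cA \subseteq [\kappa]^\kappa$ is small. Then there is
$s \colon \kappa \to \omega$ such that $|A \cap s^{-1}\{n\}| = \kappa$ for all
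$A \in \cA$ and $n < \omega$.
\end{lemma}

\begin{proof}
By recursion on $n$ we use Lemma~\ref{two} to choose a set $Y_n$ that splits
$A \setminus \bigcup_{m<n} Y_m$ for every $A \in \cA$. These differences have
size $\kappa$ by the previous step. We let $s(\alpha)$ be the least $n$ with
$\alpha \in Y_n$, and $s(\alpha) = 0$ if there is none.
\end{proof}

A function $s$ of this kind can select one entry from each label. This gives
the main result.

\begin{theorem}\label{main}
Let $\kappa$ be regular and uncountable, and let $\cA \subseteq [\kappa]^\kappa$
have size less than $\gd_\kappa$. Then there is $c \colon \kappa \to \kappa$ such
that $|A \cap c^{-1}\{i\}| = \kappa$ for all $A \in \cA$ and $i < \kappa$.
In particular,
\[
\gd_\kappa \leq \gr_\kappa \leq \gu_\kappa.
\]
\end{theorem}

\begin{proof}
We take $\varrho$ for $\cA$ as in Lemma~\ref{labels}. By clause (a) and the
regularity of $\kappa$, for each $A \in \cA$ and $i < \kappa$ there is
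$n = n(A,i) < \omega$ such that
\[
B_{A,i} = \{\alpha \in A \such n < \lg(\varrho(\alpha)) \text{ and }
\varrho(\alpha)(n) = i\}
\]
has size $\kappa$. The family of all $B_{A,i}$ is small, and we take $s$ for it
as in Lemma~\ref{omega}. We let $c(\alpha) = \varrho(\alpha)(s(\alpha))$ if
$s(\alpha) < \lg(\varrho(\alpha))$, and $c(\alpha) = 0$ otherwise. There are
$\kappa$ many $\alpha \in B_{A,i}$ with $s(\alpha) = n(A,i)$, and each of them
satisfies $c(\alpha) = i$. Finally, $c^{-1}\{0\}$ splits every member of $\cA$.
\end{proof}

\section{Branches of trees and the ultrafilter number}\label{S4}

In this section $\kappa = \mu^+$ for an infinite cardinal $\mu$, and
$\theta = \cf(\mu)$. The family to be split may now have size $\gd_\kappa$ or
more, so Lemma~\ref{gaps} is not available. Instead we get $\pi$, $\ell$ and
$\ell'$ from branches of a tree. Like the ordinals in
\cite[Lemma 3.10(f)]{MS}, each branch is chosen outside a set of fewer, already
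excluded candidates. Kurepa trees were used by Prikry \cite{Pr} to make
ultrafilters regular, and the first half of the proof of Lemma~\ref{fibres} is
of this kind.

\begin{definition}\label{thin}
\leavevmode
\begin{myrules}
\item[(1)] For $B \subseteq {}^\kappa 2$ we let
$B \rest \alpha = \{x \rest \alpha \such x \in B\}$. We call $B$ \emph{thin} if
$|B \rest \alpha| \leq \mu$ for all $\alpha < \kappa$.
\item[(2)] For thin $B$ and $\alpha < \kappa$ we fix a $\subseteq$-increasing
sequence $\la T_{\alpha,i} \such i < \theta\ra$ of sets of size less than $\mu$
with union $B \rest \alpha$.
\item[(3)] Let $A \in [\kappa]^\kappa$, and for $\alpha \in A$ let
$K_\alpha \subseteq {}^\alpha 2$. Then $\Lim_{\alpha \in A} K_\alpha$ is the set
of those $x \in {}^\kappa 2$ such that for every $\beta < \kappa$, for all
sufficiently large $\alpha \in A$, some member of $K_\alpha$ extends
$x \rest \beta$.
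\end{myrules}
\end{definition}

\begin{observation}\label{few}
If $A \in [\kappa]^\kappa$ and $|K_\alpha| < \mu$ for all $\alpha \in A$, then
$|\Lim_{\alpha \in A} K_\alpha| < \mu$.
\end{observation}

\begin{proof}
Suppose that $x_\xi$, $\xi < \mu$, are distinct members of this set. As
$\kappa > \mu$ is regular, there is $\beta < \kappa$ such that the
$x_\xi \rest \beta$ are distinct. For the same reason there is a single
$\alpha \in A$ such that each $x_\xi \rest \beta$ has an extension in $K_\alpha$.
Then $|K_\alpha| \geq \mu$, a contradiction.
\end{proof}

\begin{lemma}\label{unbounded}
Suppose that $\lambda \geq \kappa$ and that $B$ is thin with $|B| > \lambda$. Let
$F$ be a set of at most $\lambda$ functions $f \colon A_f \to \theta$, where
$A_f \in [\kappa]^\kappa$. Then there is $h \colon \kappa \to \theta$ such that
for each $f \in F$ there are $\kappa$ many $\alpha \in A_f$ with
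$h(\alpha) > f(\alpha)$.
\end{lemma}

\begin{proof}
By Observation~\ref{few} there is $x \in B$ that belongs to none of the sets
$\Lim_{\alpha \in A_f} T_{\alpha,f(\alpha)}$, $f \in F$. We let $h(\alpha)$ be the
least $i$ with $x \rest \alpha \in T_{\alpha,i}$. Suppose that
$h(\alpha) \leq f(\alpha)$ for all sufficiently large $\alpha \in A_f$. Then
$x \rest \alpha \in T_{\alpha,f(\alpha)}$ for these $\alpha$, and so
$x \in \Lim_{\alpha \in A_f} T_{\alpha,f(\alpha)}$, contrary to its choice.
\end{proof}

The next lemma provides the map $\pi$.

\begin{lemma}\label{fibres}
Suppose that $\lambda \geq \kappa$ and that $B$ is thin with $|B| > \lambda$. Let
$\cA \subseteq [\kappa]^\kappa$ have size at most $\lambda$. Then there is
$\pi \colon \kappa \to \kappa$ such that for each $A \in \cA$ the set
\[
A' = \{\eta < \kappa \such |A \cap \pi^{-1}\{\eta\}| = \kappa\}
\]
has size $\kappa$.
\end{lemma}

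\begin{proof}
We let $T = \bigcup_{\beta<\kappa} B \rest \beta$, so $|T| \leq \kappa$.
\begin{myrules}
\item[$(\oplus)_1$] For $t \in T$ and $\lg(t) \leq \alpha < \kappa$, some member
of $B \rest \alpha$ extends $t$. We let $f_t(\alpha)$ be the least $i$ such that
some member of $T_{\alpha,i}$ extends $t$. We apply Lemma~\ref{unbounded} to the
functions $f_t \rest (A \setminus \lg(t))$, for $t \in T$ and $A \in \cA$, and
get $h$. We let $K_\alpha = T_{\alpha,h(\alpha)}$.

\item[$(\oplus)_2$] For $t \in T$ and $A \in \cA$ the set
\[
A(t) = \{\alpha \in A \such \text{some member of } K_\alpha \text{ extends } t\}
\]
has size $\kappa$. Indeed, it contains every $\alpha \in A \setminus \lg(t)$ with
$h(\alpha) > f_t(\alpha)$.

\item[$(\oplus)_3$] There are at most $\lambda$ pairs $(A,t)$. So by
Observation~\ref{few} there is $x \in B$ that belongs to none of the sets
$\Lim_{\alpha \in A(t)} K_\alpha$. We let
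\[
\pi(\alpha) = \sup\{\beta \leq \alpha \such \text{some member of } K_\alpha
\text{ extends } x \rest \beta\}.
\]

\item[$(\oplus)_4$] Let $A \in \cA$ and $\beta < \kappa$ be given, and let
$t = x \rest \beta$. Then $\pi(\alpha) \geq \beta$ for all $\alpha \in A(t)$. Since
$x \notin \Lim_{\alpha \in A(t)} K_\alpha$, there is $\gamma < \kappa$ such that for
$\kappa$ many $\alpha \in A(t)$ no member of $K_\alpha$ extends $x \rest \gamma$.
For these $\alpha$ we have $\beta \leq \pi(\alpha) \leq \gamma$. By the regularity
of $\kappa$, some $\eta \in [\beta,\gamma]$ belongs to $A'$.
\end{myrules}
As $\beta$ was arbitrary, $A'$ is unbounded in $\kappa$.
\end{proof}

\begin{lemma}\label{treesplit}
Suppose that $\lambda \geq \kappa$ and that $B$ is thin with $|B| > \lambda$. Then
$\lambda < \gr_\kappa$.
\end{lemma}

\begin{proof}
Let $\cA \subseteq [\kappa]^\kappa$ have size at most $\lambda$. We take $\pi$ and
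the sets $A'$ from Lemma~\ref{fibres}. First we apply Lemma~\ref{unbounded} to
all constant functions from $A \cap \pi^{-1}\{\eta\}$ to $\theta$, for $A \in \cA$
and $\eta \in A'$. There are at most $\lambda$ of them. We get
$\ell \colon \kappa \to \theta$ such that $\ell[A \cap \pi^{-1}\{\eta\}]$ is
unbounded in $\theta$ whenever $A \in \cA$ and $\eta \in A'$.

Next we define $m_A \colon A' \to \theta$ by
$m_A(\eta) = \min \ell[A \cap \pi^{-1}\{\eta\}]$, and apply
Lemma~\ref{unbounded} to $\{m_A \such A \in \cA\}$. We get
$\ell' \colon \kappa \to \theta$ such that for each $A \in \cA$ there are $\kappa$
many $\eta \in A'$ with $\ell'(\eta) > m_A(\eta)$. By Observation~\ref{compare},
$X(\pi,\ell,\ell')$ splits every member of $\cA$.
\end{proof}

Together with Theorem~\ref{main} this yields:

\begin{theorem}\label{power}
Let $\kappa = \mu^+$.
\begin{myrules}
\item[(1)] If $Z \subseteq {}^{\kappa>}2$ has size at most $\kappa$, then
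$[Z] = \{x \in {}^\kappa 2 \such (\forall \alpha < \kappa)\ x \rest \alpha \in Z\}$
has size at most $\gr_\kappa$.
\item[(2)] $2^\kappa = \max\{\gr_\kappa, \cf([2^\mu]^{\leq\kappa},\subseteq)\}$.
\end{myrules}
\end{theorem}

\begin{proof}
(1) We fix an injection $\iota \colon Z \to \kappa$ and a set
$F \subseteq {}^\kappa\kappa$ of size $\gd_\kappa$ that is cofinal in the pointwise
order. To get $F$, close a $\leq^*$-cofinal set under taking maxima with constant
functions. For $f \in F$ we let
\[
B_f = \{x \in [Z] \such (\forall \alpha < \kappa)\
\iota(x \rest \alpha) \leq f(\alpha)\}.
\]
Then $[Z] = \bigcup_{f \in F} B_f$. Each $B_f$ is thin, because
$|f(\alpha)+1| \leq \mu$. By Theorem~\ref{main} we have
$\kappa < \gd_\kappa \leq \gr_\kappa$. So Lemma~\ref{treesplit} with
$\lambda = \gr_\kappa$ shows $|B_f| \leq \gr_\kappa$, and hence
$|[Z]| \leq \gd_\kappa \cdot \gr_\kappa = \gr_\kappa$.

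(2) Both cardinals on the right are at most $2^\kappa$. The set ${}^{\kappa>}2$
has size $2^\mu$. If $\mathcal Z$ is cofinal in $[{}^{\kappa>}2]^{\leq\kappa}$,
then ${}^\kappa 2 = \bigcup_{Z \in \mathcal Z} [Z]$. By (1),
$2^\kappa \leq |\mathcal Z| \cdot \gr_\kappa$.
\end{proof}

For $\kappa = \aleph_1$, the hypotheses of the next corollary are those under
which Jech and Prikry \cite{JP} showed that ${}^{\omega_1}\omega$ has cofinality
$2^{\aleph_1}$ under eventual domination.

\begin{corollary}\label{kunen}
Let $\kappa = \mu^+$. If $2^\mu \leq \kappa^+$, or if
$2^\mu < \min\{2^\kappa, \kappa^{+\kappa}\}$, then
$\gr_\kappa = \gu_\kappa = 2^\kappa$.
\end{corollary}

\begin{proof}
In both cases $2^\mu < \kappa^{+\kappa}$. We show by induction on the cardinals
$\nu \in [\kappa, 2^\mu]$ that $\cf([\nu]^{\leq\kappa},\subseteq) \leq 2^\mu$.
For $\nu = \kappa$ this is trivial. If $\nu > \kappa$ is a successor cardinal,
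then every set in $[\nu]^{\leq\kappa}$ is bounded in $\nu$. So we may take the
union of cofinal families for the ordinals in $[\kappa,\nu)$. If $\nu$ is a limit
cardinal, then $\cf(\nu) \leq \mu$, because $\kappa < \nu < \kappa^{+\kappa}$. In
this case we take all unions of at most $\mu$ sets from the families for smaller
cardinals. There are at most $(2^\mu)^\mu = 2^\mu$ such unions.

Now Theorem~\ref{power}(2) gives $2^\kappa = \max\{\gr_\kappa, 2^\mu\}$. If
$2^\mu < 2^\kappa$, the conclusion follows at once. If $2^\mu \leq \kappa^+$, it
follows from $\kappa^+ \leq \gd_\kappa \leq \gr_\kappa$.
\end{proof}

\begin{remark}
Thus a model of $\gu_{\aleph_1} < 2^{\aleph_1}$ must satisfy
$\gd_{\aleph_1} < 2^{\aleph_1}$, and in addition
$\aleph_3 \leq 2^{\aleph_0} = 2^{\aleph_1}$ or
$2^{\aleph_0} \geq \aleph_{\omega_1}$. We do not know whether there is such a
model.
\end{remark}

\section{Eventually different functions}\label{S5}

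At $\kappa = \mu^+$, an unbounded function yields $\mu$ candidates for a
cofinally equal function. This argument goes back to \cite{Hy,MtSh}.
Theorem~\ref{main} lets us merge the candidates into one function, with no
assumption on $2^\mu$.

\begin{theorem}\label{evd}
Let $\kappa = \mu^+$. Then $\gd_\kappa(\neq^*) = \gd_\kappa$.
\end{theorem}

\begin{proof}
If $F$ is $\leq^*$-cofinal, then the functions $f+1$, $f \in F$, witness
$\gd_\kappa(\neq^*) \leq |F|$.

For the converse let $F \subseteq {}^\kappa\kappa$ be small. We take
$h \colon \kappa \to \kappa \setminus \{0\}$ with $h \not\leq^* f$ for all
$f \in F$, and for each $\alpha < \kappa$ a surjection
$e_\alpha \colon \mu \to h(\alpha)$. For $f \in F$ there are $\kappa$ many
$\alpha$ with $f(\alpha) < h(\alpha)$. Since $\kappa > \mu$ is regular, there is
$i_f < \mu$ such that
\[
A_f = \{\alpha < \kappa \such f(\alpha) = e_\alpha(i_f)\}
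\]
has size $\kappa$. We take $c$ for $\{A_f \such f \in F\}$ as in
Theorem~\ref{main}. We let $g(\alpha) = e_\alpha(c(\alpha))$ if
$c(\alpha) < \mu$, and $g(\alpha) = 0$ otherwise. For each $f \in F$, the
functions $f$ and $g$ agree on $A_f \cap c^{-1}\{i_f\}$, which has size $\kappa$.
So $F$ is not a witness for $\gd_\kappa(\neq^*)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BlSh} A.~Blass and S.~Shelah, \emph{Ultrafilters with small generating
sets}, Israel J. Math. \textbf{65} (1989).

\bibitem{BFFM} A.~D. Brooke-Taylor, V.~Fischer, S.~D. Friedman and
D.~C. Montoya, \emph{Cardinal characteristics at $\kappa$ in a small
$\mathfrak u(\kappa)$ model}, Ann. Pure Appl. Logic \textbf{168} (2017).

\bibitem{CS} J.~Cummings and S.~Shelah, \emph{Cardinal invariants above the
continuum}, Ann. Pure Appl. Logic \textbf{75} (1995).

\bibitem{Hy} T.~Hyttinen, \emph{Cardinal invariants and eventually different
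functions}, Bull. London Math. Soc. \textbf{38} (2006).

\bibitem{JP} T.~Jech and K.~Prikry, \emph{Cofinality of the partial ordering of
functions from $\omega_1$ into $\omega$ under eventual domination}, Math. Proc.
Cambridge Philos. Soc. \textbf{95} (1984).

\bibitem{MtSh} P.~Matet and S.~Shelah, \emph{Positive partition relations for
$P_\kappa(\lambda)$}, preprint.

\bibitem{MS} H.~Mildenberger and S.~Shelah, \emph{A version of $\kappa$-Miller
forcing}, preprint, 2018, version of March 5, 2019.

\bibitem{Pr} K.~Prikry, \emph{On a problem of Gillman and Keisler}, Ann. Math.
Logic \textbf{2} (1970).

\bibitem{RS19} D.~Raghavan and S.~Shelah, \emph{Two results on cardinal
invariants at uncountable cardinals}, Proceedings of the 14th and 15th Asian
Logic Conferences, World Scientific, 2019.

\bibitem{RS20} D.~Raghavan and S.~Shelah, \emph{A small ultrafilter number at
smaller cardinals}, Arch. Math. Logic \textbf{59} (2020).

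\bibitem{Sh861} S.~Shelah, \emph{Power set modulo small, the singular of
uncountable cofinality}, J. Symbolic Logic \textbf{72} (2007).

\bibitem{vdV} T.~van der Vlugt, \emph{The horizontal direction},
arXiv:2503.04471.

\end{thebibliography}

\end{document}
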